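\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}

\title{The LIL for $U$-statistics in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the bounded and the compact law of the iterated logarithm for $U$-statistics of any order $d$ in any separable Banach space. A criterion of the kind found by Adamczak and Lata{\l}a for Hilbert spaces is necessary in every space. For $d\ge2$ it is sufficient in $L_s$ exactly when $s>2-2/d$, and for randomized kernels exactly in the spaces of type greater than $2-2/d$. In general it has to be supplemented by terms involving $O(\log\log n)$ observations. The main tool is a two-sided estimate for Banach space valued $U$-statistics.
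\end{abstract}

\section{Introduction}

For sums of i.i.d.\ vectors in a Banach space, the law of the iterated logarithm (LIL) was characterized by Ledoux and Talagrand \cite{LT1}: it amounts to an integrability condition, finiteness of weak variances, and boundedness in probability. For $U$-statistics the problem is harder already on the real line. It was solved there by Gin\'e, Kwapie\'n, Lata{\l}a and Zinn \cite{GKLZ} for order two and by Adamczak and Lata{\l}a \cite{AL1} for every order $d$. In \cite{AL2} the latter authors proved that a Hilbert space valued kernel $h$ satisfies the bounded LIL if and only if it is canonical, $\E|h|^2/(\log\log|h|)^d<\infty$, and a family of norms indexed by partitions obeys certain growth conditions. Beyond Hilbert spaces we know only of results under additional assumptions on the kernel, such as those of Arcones and Gin\'e \cite{AG} in spaces of type 2.

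Here we remove the assumption on the space. We formulate an integrability condition (I) and growth conditions (G), and show that they are necessary for the LIL in every separable Banach space. For canonical kernels they are also sufficient in $L_s$, $2-2/d<s<\infty$, and in every space of type $r>2-2/d$ and cotype $s<2+2/(d-2)$. For randomized kernels the assumption on type is enough. None of these exponents can be improved. In particular, for $d=2$ the criterion is valid exactly in the spaces of nontrivial type, so the direct analogue of the Ledoux--Talagrand theorem is false. The obstruction is that a small group of observations can produce a fluctuation of Poisson type. Once such groups are included in the growth conditions, we get a criterion valid in all separable Banach spaces. It determines the $\limsup$ up to a factor depending only on $d$, and therefore characterizes the compact LIL as well. The moment condition of \cite{AL2} turns out not to be necessary in $\ell_s$, $s>2$. We do not compute the exact value of the $\limsup$.

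The partition norms come from \cite{GLZ,La,A}, and their Banach space form from the conjecture of Adamczak, Lata{\l}a and Meller on Gaussian chaoses \cite{ALM}. That conjecture was recently proved by Bednorz, Martynek and Meller \cite{BMM} for $d=2$ and by Zhao \cite{Z} in general. Zhao compares a chaos, in increasing convex order, with scalar tests whose direction is independent of the tested variables. His comparison concerns variables with regular moments, and our Lemma~\ref{bridge} adapts the idea to empirical measures. The separation of the largest summands by isoperimetry follows \cite{LT2}, the truncation is inspired by Lata{\l}a and Zinn \cite{LZ}, and series like those in (G) appear for $d=1$ in \cite{EL}.

Section~\ref{ineq} contains the two-sided estimate. In Section~\ref{equiv} the LIL is reduced to the convergence of a series. The criteria for this convergence are stated in Section~\ref{dec} and proved in the next two sections. Section~\ref{sharp} contains the counterexamples, and the last section the main result, Theorem~\ref{main}.

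\section{Notation}

Let $X_i$, $X_i^{(j)}$ ($i\ge1$, $j\in I_d=\{1,\dots,d\}$) be i.i.d.\ variables with law $\mathbf P$ on a Polish space $\Sigma$, and let $\eps_i,\eps_i^{(j)}$ be independent random signs, independent of them. We call $(X^{(j)}_i)_i$ the $j$-th sample. Put $[n]=\{1,\dots,n\}$ and $\X_{\ii}=(X^{(j)}_{i_j})_{j\in I}$ for $\ii\in[n]^I$. A \emph{box} is a product of intervals of integers. The symbols $\E_I,\p_I$ refer to the samples, or to the arguments of a kernel, with indices in $I$. The set of partitions of $I$ is $\mathcal P_I$, where $\mathcal P_\emptyset=\{\emptyset\}$, and $\deg\cJ$ is the number of blocks of $\cJ$.

Throughout, $B$ is a real separable Banach space and $\|Z\|_q=(\E\|Z\|^q)^{1/q}$. For a measurable kernel $g\colon\Sigma^d\to B$ and $I\subseteq I_d$ let
\[
S_n^Ig(x_{I^c})=\sum_{\ii\in[n]^I}g(x_{I^c},\X_\ii),\qquad S_ng=S_n^{I_d}g,\qquad S_n^\emptyset g=g.
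\]
The \emph{rows} $R_i^{(j)}=S_n^{I_d\setminus\{j\}}g(X_i^{(j)})$, $i\le n$, add up to $S_ng$ and are i.i.d.\ given the samples other than the $j$-th. The undecoupled statistic $U_ng$ is the sum of $g(X_{i_1},\dots,X_{i_d})$ over pairwise distinct $i_1,\dots,i_d\le n$. We set
\[
\LL x=\log\log(x\vee e^e),\qquad a_n=(n\LL n)^{d/2}.
\]

A kernel $h$ is \emph{canonical} if $\varphi(h)$ is integrable and $\E_j\varphi(h)=0$ for all $\varphi\in B^*$ and $j\in I_d$. It is \emph{randomized} if each observation is a pair $(\eps,x)$, with $\eps$ a random sign independent of $x$, and $h=\eps_1\cdots\eps_dh_0(x_1,\dots,x_d)$.

Constants $L,L_d,L_{d,q}$ depend only on their subscripts, and $\asymp_d$ means equality up to a factor $L_d$. Constants $C$ may depend on the space, the kernel, its truncation and fixed exponents, but not on sample sizes. All of them may change from line to line. For type and cotype we refer to \cite{LT2}.

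\section{Tail inequalities for $U$-statistics in Banach spaces}\label{ineq}

In this section $n$ is fixed. Kernels are square integrable, except in Lemma~\ref{classical}(a), where no integrability is needed.

\begin{defi}
For $g\colon\Sigma^I\to B$, $K\subseteq I$ and $\cJ=\{J_1,\dots,J_k\}\in\mathcal P_{I\setminus K}$ let
\[
\|g\|^{(n)}_{K,\cJ}=n^{\#(I\setminus K)/2}\sup\Big\|S_n^K\,\E_{I\setminus K}\Big[g\prod_{l=1}^kf_l\Big]\Big\|_2,
\]
where the supremum is over $f_l\colon\Sigma^{J_l}\to\R$ with $\E f_l^2\le1$.
\end{defi}

For a canonical kernel in a Hilbert space this is $n^{\#I/2}$ times the norm $\|g\|_{K,\cJ}$ of \cite{AL2}.

\begin{defi}
For $J\subseteq I_d$ and $F=\prod_{j\in J}F_j\subseteq[n]^J$ let $g_F=\sum_{\ii\in F}g(\X_\ii,\cdot)$, a random kernel on $\Sigma^{J^c}$; for $J=\emptyset$ let $g_F=g$. For an integer $p\ge1$ put
\[
\Gamma_{n,p}(g)=\max p^{\deg\cJ/2}\|g_F\|^{(n)}_{K,\cJ},
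\]
the maximum being over all $J$, all $F$ with $\#F_j\le p$, all $K\subseteq J^c$ and $\cJ\in\mathcal P_{J^c\setminus K}$.
\end{defi}

Splitting each $F_j$ in two shows that $\Gamma_{n,2p}\le2^d\Gamma_{n,p}$.

\paragraph{Example} For $d=1$, $\Gamma_{n,p}(g)$ is the largest of
\[
\|S_ng\|_2,\qquad\sqrt{np}\sup_{\|\varphi\|\le1}\|\varphi(g)\|_2,\qquad\max_{\#F\le p}\Big\|\sum_{i\in F}g(X^{(1)}_i)\Big\|.
\]

For nonnegative random variables we write $Z\preceq Z'$ if
\[
\E(Z^2-L_dt)_+\le L_d\,\E(Z'^2-t)_+\quad\text{for all }t\ge0.
\]
Let $N,N'$ be independent of each other and of everything else, with values in $[n]$ and $\p(N\ge p)=\p(N'\ge p)=2^{1-p}$ for $p\in[n]$.

\begin{theorem}\label{comparison}
For every square integrable $g\colon\Sigma^d\to B$,
\[
\Gamma_{n,N}(g)\preceq\|S_ng\|\preceq\Gamma_{n,N}(g).
\]
\end{theorem}

The proof rests on three lemmas. The first one is classical.

\begin{lemma}\label{classical}
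(a) With the maximum over all boxes $Q\subseteq[n]^d$,
\[
\p\Big(\max_Q\Big\|\sum_{\ii\in Q}g(\X_\ii)\Big\|>60^dt\Big)\le9^d\,\p(\|S_ng\|>t).
\]
(b) Let $\xi_1,\dots,\xi_n$ be independent. For intervals $Q\subseteq[n]$ let $\Psi(Q)\ge0$ be a function of $(\xi_i)_{i\in Q}$, nondecreasing in $Q$ and subadditive on adjacent intervals, with $\Psi(\emptyset)=0$. Put $Z=\Psi([n])$ and $M=\max_i\Psi(\{i\})$. Then for $u,w\ge0$ and $q\ge1$,
\begin{align}
\p(Z>2u+w)&\le\p(Z>u)^2+\p(M>w),\label{HJ1}\\
\|(Z-u-w)_+\|_q&\le\|(M-w)_+\|_q+\p(Z>u)^{1/q}\|Z\|_q.\label{HJ2}
\end{align}
\end{lemma}

\begin{proof}
Montgomery-Smith's inequality \cite[Theorem 1.1.5]{PG} states that partial sums of i.i.d.\ vectors satisfy $\p(\max_{k\le n}\|S_k\|>30t)\le9\p(\|S_n\|>t)$. Applied to one sample at a time, with a maximum norm, it gives (a). Part (b) is Hoffmann-J{\o}rgensen's argument. On the event that $k$ is the first index with $\Psi([k])>u$ we have $Z\le u+M+\Psi((k,n])$, and the last term is independent of this event and at most $Z$.
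\end{proof}

We shall use the following rules freely.
\begin{itemize}
\item[(R1)] The relation $\preceq$ is transitive, and may be applied conditionally and then integrated. If $Z_0,\dots,Z_d\preceq Z$, then $\sum_kZ_k\preceq Z$. If moreover $\p(Z'>L_dt)\le L_d\sum_k\p(Z_k>t)$ for all $t$, then $Z'\preceq Z$.
\item[(R2)] By Jensen's inequality, $\E(Z^2|\mathcal G)^{1/2}\preceq Z$. For i.i.d.\ vectors, $\|\sum\eps_iY_i\|\preceq\|\sum Y_i\|$: condition on the signs and use Lemma~\ref{classical}(a).
\item[(R3)] Let $G(p,p')$ be independent of $(N,N')$ and nondecreasing in each argument, with $G(p,p)\le L_dG(\lceil p/2\rceil,\lceil p/2\rceil)$. Then $G(N,N')\preceq G(N,N)\preceq G(N,N')$. Indeed, $\p(N\vee N'\ge p)\le2\p(N\ge p)$ and $\p(\lceil N/2\rceil\ge p)\le\p(N\wedge N'\ge p)$.
\end{itemize}

On $B^n$ consider the norms
\[
|y|_p=\max_{\#F\le p}\Big\|\sum_{i\in F}y_i\Big\|,\qquad|y|_p^\eps=\max_{\#F\le p}\E_\eps\Big\|\sum_{i\in F}\eps_iy_i\Big\|\le2|y|_p.
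\]

\begin{lemma}\label{sums}
Let $Y=(Y_1,\dots,Y_n)$ have i.i.d.\ square integrable coordinates in $B$, and let $S=\sum Y_i$. Then
\[
\text{(a)}\quad|Y|_N\preceq\|S\|,\qquad\text{(b)}\quad|Y|_n^\eps\preceq\|S\|_2+|Y|_N^\eps.
\]
If $B=\R$ and $\sigma^2=n\E Y_1^2$, then also
\[
\text{(c)}\quad\sqrt N\sigma\preceq|S|,\qquad\text{(d)}\quad|S|\preceq\|S\|_2+\sqrt N\sigma+|Y|_N.
\]
\end{lemma}

\begin{proof}
(a) Given $Y$, let $F$ be a smallest set with $\|\sum_{i\in F}Y_i\|>t$, if there is one. The conditional probability of $|Y|_N>t$ is $2^{1-\#F}$, and that of $\|\sum\eps_iY_i\|>t$ is at least $2^{-1-\#F}$. Now use (R2).

(c) Assume $\sigma>0$. Fix $m\le n$ and let $V_1,\dots,V_m$ be the sums over consecutive blocks of length $\lfloor n/m\rfloor$. Then $v^2:=\E V_1^2\ge\sigma^2/(2m)$. Let $S^*$ be the largest absolute value of a sum of the $Y_i$ over an interval. We claim that there is a random variable $\rho$ with
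\[
0\le\rho\le e^{9m},\qquad\E\rho\le1,\qquad\E(S^*)^2\rho\ge m^2v^2/4.
\]
We may take $v=1$. If $\E V_1^2\ind{|V_1|>2^m}\ge1/2$, let $\rho=4^m\ind{|V_1|>2^m}$. Otherwise $\sum_{l=0}^m4^l\p(|V_1|>2^{l-1})\ge1/4$, so for some $l\le m$ and one choice of sign, $\p(\pm V_1>2^{l-1})\ge16^{-l-1}$. The event that $\pm V_k>2^{l-1}$ for all $k\le\lceil m/(l+1)\rceil$ has probability at least $16^{-3m}\ge e^{-9m}$, and on it $S^*\ge m/2$. Its normalized indicator is the required $\rho$.

The claim gives $(m\sigma^2/8-t)_+\le e^{9m}\E((S^*)^2-t)_+$. Substitute $m=\lceil N/20\rceil$ and integrate, noting that $\E e^{9m}\le L$ and $S^*\preceq|S|$.

(b), (d) Denote the left-hand side by $Z$, and the right-hand side with $p$ in place of $N$ by $G_p$. We first show that
\begin{equation}\label{fixedp}
\p(Z>LG_p)\le4\cdot2^{-p},\qquad p\le n.
\end{equation}
Talagrand's inequality \cite[Theorem 3.1.1]{T} says that if $\p(Y\in A)\ge1/2$, then with probability at least $1-4\cdot2^{-p}$ there are $y,y'\in A$ such that $Y_i\in\{y_i,y_i'\}$ for all but at most $p$ indices. In case (b) take $A=\{y:|y|_n^\eps\le2\E Z\}$. Rademacher averages are monotone and subadditive in the index set, so on this event $Z\le4\E Z+|Y|_p^\eps$. Moreover $\E Z\le L\|S\|_2$ by (R2).

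In case (d) the number of $i$ with $|Y_i|>\sigma/\sqrt p$ is binomial with mean at most $p$. With probability at least $1-2^{-p}$ it is less than $4p$, and then these terms contribute at most $4|Y|_p$. The mean of the sum of the other terms has modulus at most $|\E S|+\sqrt p\sigma$. By Bernstein's inequality this sum is within $L\sqrt p\sigma$ of its mean with probability at least $1-2^{1-p}$. This proves (\ref{fixedp}).

Put $\pi=\p(G_N>t)$, so that $\p(G_p>t)\le2^p\pi$. Since also $Z\le G_n$, we get $\p(Z>Lt)\le4\cdot2^{-p}+2^p\pi$ for all $p\ge1$, whence $\p(Z>Lt)\le L\sqrt\pi$. Finally $\max_i\|Y_i\|\le G_N$, so (\ref{HJ1}) improves this to $\p(Z>Lt)\le L\pi$. In case (d) we apply (\ref{HJ1}) to $S^*$, using Lemma~\ref{classical}(a).
\end{proof}

\begin{lemma}\label{bridge}
Suppose that $|R^{(j)}|_n^\eps\preceq Z$ for all $j$, and that $|\varphi(S_ng)|\preceq Z$ uniformly in $\|\varphi\|\le1$. Then $\|S_ng\|\preceq Z$.
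\end{lemma}

\begin{proof}
Write $g(\nu_1,\dots,\nu_d)$ for the integral of $g$ against a product of finitely supported signed measures. For $i\le n$ let the sign $\eps^{(j)}_i$ assign one of $X_i^{(j)},X_{n+i}^{(j)}$ to a counting measure $\nu_j$ and the other to $\nu_j'$. Then $V=g(\nu_1,\dots,\nu_d)$ and $V'=g(\nu'_1,\dots,\nu'_d)$ are independent copies of $S_ng$, and
\[
V-V'=\sum_jV_j,\qquad V_j=g(\nu_1,\dots,\nu_{j-1},\nu_j-\nu_j',\nu'_{j+1},\dots,\nu_d').
\]
The average $W_j$ of $\|V_j\|$ over $\eps^{(j)}$ is at most the sum of two copies of $|R^{(j)}|^\eps_n$, so $W_j\preceq Z$. With $\lambda=d2^{d+1}$, Markov's inequality gives
\[
\p_\eps(\|V-V'\|>d\lambda t)\le2^{-d-1}+\sum_j\p_\eps(W_j>t).
\]
On the other hand, $S_{2n}g=g(\nu_1+\nu_1',\dots,\nu_d+\nu_d')$ is a sum of $2^d$ terms, each distributed as $V$ given the samples. Hence $\p_\eps(\|V\|\ge2^{-d}\|S_{2n}g\|)\ge2^{-d}$.

Choose measurably, from a countable subset of the dual unit ball, functionals $\varphi_v$ with $\varphi_v(v)\ge\|v\|/2$. If $\|V\|>2(d\lambda+1)t$ and $\|V-V'\|\le d\lambda t$, then $\varphi_V(V')>t$. Integrating over the samples, we obtain
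\[
2^{-d-1}\p\big(\|S_{2n}g\|>2^{d+1}(d\lambda+1)t\big)\le\p(\varphi_V(V')>t)+\sum_j\p(W_j>t).
\]
By independence $|\varphi_V(V')|\preceq Z$, and $\|S_ng\|\preceq\|S_{2n}g\|$ by Lemma~\ref{classical}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comparison}]
We prove both bounds, for all spaces at once, by induction on $d$. For $d=0$ both sides equal $\|g\|$. Write $S=S_ng$ and omit $n$ from the norms and from $\Gamma$. The induction hypothesis will be applied to three kinds of kernels in $d-1$ variables.

First, regard $\sum_ig(\cdot,X_i^{(l)})$ as a kernel with values in $L_2(\Sigma^n;B)$. If $\Gamma^l_p(g)$ denotes the maximum of those terms of $\Gamma_p(g)$ for which $l\in K$, we get
\begin{equation}\label{avg}
\Gamma_N^l(g)\preceq Z_l:=(\E_l\|S\|^2)^{1/2}\preceq\Gamma_N^l(g).
\end{equation}
The same holds for kernels of order less than $d$.

Second, for real $g$ let $\hat g_l$ be $\sqrt n\,g$, regarded as a function of the variables other than $x_l$ with values in $L_2(\mathbf P)$. Then $\sigma_l:=\|S_n\hat g_l\|$ satisfies $\sigma_l^2=n\E_l(R_1^{(l)})^2$. Let $G(x_K,x_l)$ be the integral of $g$ against test functions corresponding to $\cJ$. Expanding the square gives
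\[
\|\hat g_l\|_{K,\cJ}^2=n^d\sup\sum_{K'\subseteq K}(n-1)^{\#K'}\|\E_{K'}G\|_2^2.
\]
Express $\|\E_{K'}G\|_2$ by means of one more test function, of the variables in $(K\setminus K')\cup\{l\}$. As the $L_2$ norm of a sum dominates its mean,
\begin{equation}\label{hat}
\|g\|_{\emptyset,\cJ\cup\{K\cup\{l\}\}}\le\|\hat g_l\|_{K,\cJ}\le\sum_{K'\subseteq K}\|g\|_{K',\cJ\cup\{(K\setminus K')\cup\{l\}\}}.
\end{equation}
Applied to the kernels $g_F$, this yields $\sqrt p\,\Gamma_p(\hat g_l)\le2^d\Gamma_p(g)$. Therefore
\begin{equation}\label{sigma}
\sqrt{N'}\sigma_l\preceq\sqrt{N'}\,\Gamma_N(\hat g_l)\preceq\Gamma_N(g).
\end{equation}

Third, given $N'$ and the $j$-th sample, let $\bar g_j=(g(\cdot,X_i^{(j)}))_{i\le n}$. This kernel takes values in $B^n$, and $S_n\bar g_j=R^{(j)}$. If $B^n$ carries the norm $|\cdot|_{N'}$, the maximum of the terms of $\Gamma_N(\bar g_j)$ with $K=\emptyset$ equals the maximum of the terms of $\Gamma_N(g)$ with $K=\emptyset$ and $j\in J$, the constraint on $F_j$ being changed to $\#F_j\le N'$.

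\emph{Lower bound.} The terms with $K\ne\emptyset$ are handled by (\ref{avg}) and (R2). For those with $K=\emptyset$ and $j\in J$ use (R3) and $\Gamma_N(\bar g_j)\preceq|R^{(j)}|_{N'}\preceq\|S\|$, where the last step is Lemma~\ref{sums}(a). If $K=J=\emptyset$, we may assume that $g$ is real, because $\|g\|_{\emptyset,\cJ}=\sup_{\|\varphi\|\le1}\|\varphi(g)\|_{\emptyset,\cJ}$. Then (\ref{hat}), (R3) and Lemma~\ref{sums}(c) give
\[
N^{\deg\cJ/2}\|g\|_{\emptyset,\cJ}\preceq\sqrt{N'}\,\Gamma_N(\hat g_d)\preceq\sqrt{N'}\sigma_d\preceq|S|.
\]

\emph{Upper bound.} Fix $j$, write $R=R^{(j)}$, and let $A$ be either $|R|_{N'}$ or $|R|_{N'}^\eps$. We claim that
\begin{equation}\label{claim}
\text{if }(\E_lA^2)^{1/2}\preceq\Gamma_N(g)\text{ for all }l\ne j,\text{ then }A\preceq\Gamma_N(g).
\end{equation}
Indeed, $A\preceq\Gamma_N(\bar g_j)$ for the corresponding norm on $B^n$. The terms with $K=\emptyset$ are at most $2\Gamma_{N\vee N'}(g)$. For the remaining ones, (\ref{avg}) applied to $\bar g_j$ gives $\Gamma^l_N(\bar g_j)\preceq(\E_lA^2)^{1/2}$.

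For $A=|R|^\eps_{N'}$, rule (R2) in the space $L_2(\Sigma^n;B)$ shows that
\[
(\E_lA^2)^{1/2}\le\Big(\E_\eps\E_l\Big\|\sum_i\eps_iR_i\Big\|^2\Big)^{1/2}\preceq Z_l.
\]
So Lemma~\ref{sums}(b), (\ref{avg}) and (\ref{claim}) give $|R|_n^\eps\preceq Z_j+A\preceq\Gamma_N(g)$.

Now let $g$ be real and $A=|R|_{N'}$. If $\hat R_i$ are the rows of $\hat g_l$ in direction $j$, then $\E_l(R_i-\E_lR_i)^2\le\|\hat R_i\|^2$. By the Schwarz inequality,
\[
(\E_lA^2)^{1/2}\le|\E_lR|_{N'}+\sqrt{N'}\Big(\E_\eps\Big\|\sum_i\eps_i\hat R_i\Big\|^2\Big)^{1/2}.
\]
The first term is $\preceq|\E_lS|\le Z_l$ by Lemma~\ref{sums}(a), and the second is $\preceq\sqrt{N'}\sigma_l$ by (R2). Thus (\ref{avg}), (\ref{sigma}), (\ref{claim}) and Lemma~\ref{sums}(d) give
\[
|S|\preceq Z_j+\sqrt{N'}\sigma_j+A\preceq\Gamma_N(g).
\]
For general $g$ and $\|\varphi\|\le1$ we have $\Gamma_N(\varphi(g))\le\Gamma_N(g)$, so Lemma~\ref{bridge} completes the induction.
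\end{proof}

Taking $t=0$ in the lower bound, for $g$ and for its sections, we obtain the following.

\begin{cor}\label{crude}
Let
\[
M_n(g)=\max_{J\ne\emptyset}\max_{\ii\in[n]^J}\big(\E_{J^c}\|S_n^{J^c}g(\X_\ii)\|^2\big)^{1/2}.
\]
Then $\|g\|^{(n)}_{K,\cJ}\le L_d\|S_ng\|_2$, and
\[
\Gamma_{n,p}(g)\le\max_{K,\cJ}p^{\deg\cJ/2}\|g\|^{(n)}_{K,\cJ}+L_dp^dM_n(g).
\]
\end{cor}

\section{The equivalence of two LIL statements}\label{equiv}

From now on, \emph{series and conditions indexed by $n$ or $m$ run over the powers of two}. Define
\[
\ell(h)=\limsup_{k\to\infty}\frac{\|U_kh\|}{a_k},\qquad c(h)=\inf\Big\{\lambda:\sum_n\p(\|S_nh\|>\lambda a_n)<\infty\Big\}.
\]
By the Hewitt--Savage law $\ell(h)$ is a.s.\ constant. The bounded LIL means that $\ell(h)<\infty$. The next lemma combines standard arguments from \cite{GZ,PG,AL1}.

\begin{lemma}\label{series}
For every symmetric kernel, $\ell(h)\asymp_dc(h)$.
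\end{lemma}

\begin{proof}
For $I\subseteq I_d$ let $U_{I,k}$ be the undecoupled statistic of the pooled observations $X_i^{(j)}$, $i\le k$, $j\in I$. Inclusion--exclusion gives $d!S_kh=\sum_I(-1)^{d-\#I}U_{I,k}$, so $\limsup\|S_kh\|/a_k\le L_d\ell(h)$. Separating odd and even indices extends this bound to sums over boxes whose sides are $[k]$ or $[2k]$. By taking differences it extends to sums over $(k,2k]^d$. Along the powers of two these last sums are independent and distributed as $S_kh$. The Borel--Cantelli lemma gives $c(h)\le L_d\ell(h)$.

Conversely, let $\eta_i^{(j)}$ be the indicator of the event that $j$ is the only $l$ with $\eps_i^{(l)}=1$. Let $V_k$ be $U_kh$ with its terms multiplied by $\eta^{(1)}_{i_1}\cdots\eta_{i_d}^{(d)}$. Given the $X_i$, this is a polynomial of degree at most $d^2$ in the signs, with mean $2^{-d^2}U_kh$. Apply a norming functional of the mean. Hypercontractivity and the Paley--Zygmund inequality \cite[Chapter 3]{PG} then give $\p_\eps(\|V_k\|\ge\|U_kh\|/L_d)\ge1/L_d$. Given the signs, the $V_k$, $k\le n$, are distributed as decoupled sums over boxes in $[n]^d$. By Lemma~\ref{classical}(a),
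\[
\p\big(\max_{k\le n}\|U_kh\|>L_dt\big)\le L_d\p(\|S_nh\|>t),
\]
which implies $\ell(h)\le L_dc(h)$.
\end{proof}

\section{The decoupled case}\label{dec}

\begin{defi}
A \emph{truncation} is a function $T(x)=\max_{\emptyset\ne J\subseteq I_d}T_J(x_J)$, where $T_J\colon\Sigma^J\to[1,\infty]$ and $\E T_J^{\#J}<\infty$. We put $h_n=h\ind{T\le n}$. When dealing with randomized kernels we require that $T$ does not depend on the signs.
\end{defi}

For any truncation,
\begin{equation}\label{invisible}
\sum_n\p(S_nh\ne S_nh_n)\le\sum_J\sum_nn^{\#J}\p(T_J>n)<\infty.
\end{equation}
Our integrability condition is
\begin{equation}\tag{I}
\E\|S_n^Ih_n(x_{I^c})\|\le Ca_n\quad\text{for all $n$, all $I\subseteq I_d$ and a.e. }x_{I^c}.
\end{equation}
The growth conditions, with a constant $D$, are
\begin{equation}\tag{G}
\begin{gathered}
\|S_nh_n\|_2\le Da_n\quad\text{for all large }n,\\
\sum_n\exp\Big[-\Big(\frac{Da_n}{\|h_n\|^{(n)}_{K,\cJ}}\Big)^{2/\deg\cJ}\Big]<\infty\quad\text{for }K\subsetneq I_d,\ \cJ\in\mathcal P_{I_d\setminus K}.
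\end{gathered}
\end{equation}
Their extended version is
\begin{equation}\tag{G$^*$}
\sum_n\sum_{1\le p\le2\LL n}2^{-p}\,\p\big(\Gamma_{n,p}(h_n)>Da_n\big)<\infty.
\end{equation}
For a given truncation, let $D(h)$ and $D^*(h)$ be the infima of the admissible constants in (G) and (G$^*$), with $\inf\emptyset=\infty$.

Since $\sum_n4^{-\LL n}<\infty$, one may sum over all $p\ge1$ in (G$^*$). Also,
\begin{equation}\label{geom}
e^{-y}\le\sum_{p>y}2^{-p}\le2e^{-y/2},\qquad y\ge0.
\end{equation}
Thus, up to a factor $L_d$ in $D$, condition (G) is what remains of (G$^*$) when only the deterministic terms ($J=\emptyset$) are kept. In particular $D(h)\le D^*(h)$.

\paragraph{Example} For $d=1$, the case $I=\emptyset$ of (I) holds for some truncation exactly when $\E\|h\|^2/\LL\|h\|<\infty$. For a randomized kernel in a space of type 2, (I) follows from the moment condition of \cite{AL2}. To see this, put $H=\|h\|/(\LL\|h\|)^{d/2}$ and $T_J=1\vee(\E_{J^c}H^2)^{1/\#J}$, so that $\E_{J^c}\|h_n\|^2\le Cn^{\#J}(\LL n)^d$. In any space, (G) holds for some $D$ if
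\begin{equation}\label{pointwise}
\|h_n\|^{(n)}_{K,\cJ}\le Cn^{d/2}(\LL n)^{(d-\deg\cJ)/2}\quad\text{for all }K,\cJ.
\end{equation}
These are the rates that appear in \cite{AL2}.

\begin{theorem}\label{general}
Let $B$ be any separable Banach space and $h\colon\Sigma^d\to B$. If $c(h)<\infty$, then some truncation satisfies (I). For every truncation satisfying (I), $c(h)\asymp_dD^*(h)$.
\end{theorem}

\begin{theorem}\label{explicit}
Let $d\ge2$, let $h$ be canonical, and assume one of the following.
\begin{itemize}
\item[(A)] $B$ has type $r>2-2/d$ and cotype $s<2+2/(d-2)$.
\item[(B)] $B=L_s(\mu)$, $2\le s<\infty$.
\item[(C)] $B$ has type $r>2-2/d$ and $h$ is randomized.
\end{itemize}
Then $c(h)\asymp_dD(h)$ for every truncation satisfying (I).
\end{theorem}

\paragraph{Remark} Type $r>1$ implies finite cotype \cite{MP}. For $d=2$, assumption (A) therefore says only that $B$ has nontrivial type.

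\section{Necessity}

We first show that under (I) tail probabilities control tail integrals.

\begin{lemma}\label{overshoot}
Suppose that $\E\|S_n^Ig(x_{I^c})\|\le t$ for all $I\subseteq I_d$ and a.e.\ $x_{I^c}$. Then for $q\ge1$,
\[
\E(\|S_ng\|-L_dt)_+^q\le L_{d,q}t^q\,\p(\|S_ng\|>t).
\]
In particular, $\|S_n^Ig(x_{I^c})\|_q\le L_{d,q}t$ for all $I$ and a.e.\ $x_{I^c}$.
\end{lemma}

\begin{proof}
Consider variables $\Psi(Q)\ge0$ indexed by the boxes $Q=\prod Q_j\subseteq[n]^d$, with $\Psi(\emptyset)=0$. Assume that $\Psi(Q)$ depends only on the $X_i^{(j)}$ with $i\in Q_j$, is nondecreasing in $Q$, and is subadditive when a box is cut in two. Assume also that $\E_{J^c}\Psi(\{\ii\}\times[n]^{J^c})\le1$ a.s.\ for all $J\subseteq I_d$ and $\ii\in[n]^J$. We prove by induction on $d$ that $Z=\Psi([n]^d)$ satisfies
\begin{equation}\label{good}
\E(Z-L_d)_+^q\le L_{d,q}\pi\quad\text{for all }q\ge1,\qquad\text{where }\pi=\p(Z>1).
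\end{equation}
The lemma then follows from Lemma~\ref{classical}(a), with $\Psi(Q)=(L_dt)^{-1}\max_{Q'\subseteq Q}\|\sum_{\ii\in Q'}g(\X_\ii)\|$.

The case $d=0$ is trivial. Call a variable \emph{good} if it satisfies (\ref{good}) in place of $Z$, with the same $\pi$. Put $Z_J=\max_{\ii\in[n]^J}\Psi(\{\ii\}\times[n]^{J^c})\le Z$. The variable $Z_{I_d}\le1$ is good and $Z_\emptyset=Z$. So it suffices to show that $Z_J$ is good whenever $j\notin J$ and $M=Z_{J\cup\{j\}}$ is good, say with threshold $w\le L_d$.

Let $Y=\E_jZ_J$. We apply (\ref{HJ2}) to the $j$-th sample three times. With $q=u=1$ it shows that $Y\le2w+4$, unless $\p_j(Z_J>1)>1/2$ or $\E_j(M-w)_+>1$. Hence $\p(Y>2w+4)\le L_d\pi$. Restricting the remaining $d-1$ indices to a box in the definition of $Y/(2w+4)$ gives a family satisfying our assumptions. By the induction hypothesis $Y$ is good, with some threshold $w'$.

Next, (\ref{HJ2}) with $u=2^qY$ and $0$ in place of $w$ gives
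\[
\E_jZ_J^q\le L_q(Y^q+\E_jM^q)\le L_{d,q}\big(1+(Y-w')_+^q+\E_j(M-w)_+^q\big).
\]
Finally, (\ref{HJ2}) with $u=1$ gives
\[
\E_j(Z_J-1-w)_+^q\le L_q\big(\E_j(M-w)_+^q+\p_j(Z_J>1)\E_jZ_J^q\big).
\]
Insert the previous bound and integrate to see that $Z_J$ is good.
\end{proof}

\begin{cor}\label{quantile}
There is $\delta_d\in(0,1)$ with the following property. If $\p(\|S_n^Ig(x_{I^c})\|>t)\le\delta_d$ for all $I$ and $x_{I^c}$, then $\E\|S_n^Ig(x_{I^c})\|\le L_dt$ for all $I$ and $x_{I^c}$.
\end{cor}

\begin{proof}
We use induction on $\#I$. For $I=\emptyset$ the assumption says that $\|g\|\le t$. Suppose that the means for smaller sets are at most $t'\in[t,L_dt]$, and let $Z=\|S_n^Ig(x_{I^c})\|$. If $\E Z>2t'$, Lemma~\ref{overshoot} gives $\|Z\|_2\le L_d\E Z$. The Paley--Zygmund inequality then yields $\p(Z>t)\ge1/L_d$, which is impossible for small $\delta_d$.
\end{proof}

Say that $A\subseteq\Sigma^I$ is \emph{hit} if $\X_\ii\in A$ for some $\ii\in[n]^I$. The next lemma is a covering form of an argument from \cite{LZ}.

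\begin{lemma}\label{cover}
For every measurable $A\subseteq\Sigma^d$ there are sets $A_J\subseteq\Sigma^J$, $J\ne\emptyset$, such that $A\subseteq\bigcup_J\{x:x_J\in A_J\}$ and
\[
\min\big(1,n^{\#J}\mathbf P^J(A_J)\big)\le L_d\,\p(A\text{ is hit}).
\]
\end{lemma}

\begin{proof}
Suppose that every section of a set $G\subseteq\Sigma^I$ with $k$ free variables, $0<k<\#I$, has measure at most $n^{-k}$. The number $\xi$ of $\ii$ with $\X_\ii\in G$ then satisfies $\E\xi^2\le(\E\xi)^2+(2^d-1)\E\xi$. As in \cite{AL2}, it follows that
\begin{equation}\label{second}
\p(G\text{ is hit})\ge2^{-d}\min\big(1,n^{\#I}\mathbf P^I(G)\big).
\end{equation}
Let $\eta=2^{-d-1}$. Call $x_J$ \emph{heavy} if the section of $A$ at $x_J$ is hit with probability greater than $\eta^{d+1-\#J}$; for $J=I_d$ this means $x\in A$. Let $A_J$ consist of the heavy $x_J$ having no heavy nonempty proper subtuple. These sets cover $A$, and $\p(A_J\text{ is hit})\le\eta^{-d}\p(A\text{ is hit})$.

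In the same way, for $\emptyset\ne J'\subsetneq J$ the section of $A_J$ at $x_{J'}$ is hit with probability at most $\eta$, since it is empty when $x_{J'}$ is heavy. By (\ref{second}) and induction on $k$, the proper sections of $A_J$ with $k$ free variables have measure at most $n^{-k}$. Now apply (\ref{second}) to $A_J$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{general}]
Let $\lambda>c(h)$, $t_n=60^d\lambda a_n$ and $\delta=\delta_d/(2^d+1)$. For $J\neq\emptyset$ put
\[
E_{J,n}=\{x_J:\p(\|S_n^{J^c}h(x_J)\|>t_n)>\delta\}.
\]
Conditioning on the samples in $J$ and using Lemma~\ref{classical}(a), we get $\delta\,\p(E_{J,n}\text{ is hit})\le9^d\p(\|S_nh\|>\lambda a_n)$, which is summable. Lemma~\ref{cover} provides sets $A_{J,n}$ with $\sum_nn^{\#J}\mathbf P^J(A_{J,n})<\infty$ such that each $x_J\in E_{J,n}$ has a nonempty subtuple $x_{J'}\in A_{J',n}$.

Define $T_J$ by downward induction on $\#J$. Let
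\[
G_{J,n}=A_{J,n}\cup\bigcup_{J'\supsetneq J}\big\{x_J:n^{\#(J'\setminus J)}\p_{J'\setminus J}(T_{J'}>n)>\delta\big\},
\]
and let $T_J(x_J)$ be the least power of two from which on $x_J\notin G_{J,n}$, or $\infty$ if there is none. By Markov's inequality $\sum_nn^{\#J}\mathbf P^J(G_{J,n})<\infty$, so $\E T_J^{\#J}<\infty$. For a randomized kernel all these sets are invariant under changes of signs.

Choose $n_0$ so that for $n\ge n_0$ the numbers $\p(\|S_nh\|>t_n)$ and $n^{\#J}\p(T_J>n)$ are at most $\delta$. Fix such an $n$, a possibly empty $J$, and $x_J$. If $T_{J'}(x_{J'})>n$ for some nonempty $J'\subseteq J$, then $h_n(x_J,\cdot)=0$. Otherwise $\p(\|S_n^{J^c}h(x_J)\|>t_n)\le\delta$, and
\[
\p\big(S_n^{J^c}h(x_J)\ne S_n^{J^c}h_n(x_J)\big)\le\sum_{J'\not\subseteq J}n^{\#(J'\setminus J)}\p_{J'\setminus J}(T_{J'}>n)\le2^d\delta.
\]
Corollary~\ref{quantile} gives (I) for $n\ge n_0$. Replacing each $T_J$ by $T_J\vee n_0$ makes $h_n=0$ for smaller $n$.

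Now take any truncation satisfying (I). Lemma~\ref{overshoot} with $t=Ca_n\ge\lambda a_n$ gives
\[
a_n^{-2}\E(\|S_nh_n\|^2-\lambda^2a_n^2)_+\le C\,\p(\|S_nh_n\|>\lambda a_n).
\]
This is summable by (\ref{invisible}). By Theorem~\ref{comparison} and Markov's inequality, $\sum_n\p(\Gamma_{n,N}(h_n)>L_d\lambda a_n)<\infty$. Since $\p(N=p)\ge2^{-p}$ for $p\le n$, we conclude that $D^*(h)\le L_dc(h)$.
\end{proof}

\section{Sufficiency}

Throughout this section we fix a truncation satisfying (I). By Lemma~\ref{overshoot} and Corollary~\ref{crude},
\begin{equation}\label{bounded}
M_n(h_n)\le Ca_n,\qquad\Gamma_{n,p}(h_n)\le Cp^da_n\quad\text{a.s.}
\end{equation}

\begin{proof}[Proof of sufficiency in Theorem~\ref{general}]
Let $D>D^*(h)$. Using (\ref{bounded}) and $\Gamma_{n,p}\le2^d\Gamma_{n,\lceil p/2\rceil}$, we get
\begin{align*}
a_n^{-2}\E\big(\Gamma_{n,N}(h_n)^2-4^dD^2a_n^2\big)_+&\le C\sum_{p\ge1}2^{-p}p^{2d}\,\p(\Gamma_{n,\lceil p/2\rceil}(h_n)>Da_n)\\
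&\le C\sum_{p\ge1}2^{-p}\,\p(\Gamma_{n,p}(h_n)>Da_n).
\end{align*}
This is summable in $n$. Theorem~\ref{comparison}, Markov's inequality and (\ref{invisible}) give $c(h)\le L_dD$.
\end{proof}

For Theorem~\ref{explicit} we need two more lemmas, both valid in any space.

\begin{lemma}\label{lyap}
If for some $q<\infty$
\begin{equation}\label{L}
\sum_n\E\big(M_n(h_n)/a_n\big)^q<\infty,
\end{equation}
then $D^*(h)\le L_dD(h)$.
\end{lemma}

\begin{proof}
By Corollary~\ref{crude}, $\p(\Gamma_{n,p}(h_n)>2Da_n)$ is at most
\[
\sum_{K,\cJ}\mathbf 1\big\{p^{\deg\cJ/2}\|h_n\|^{(n)}_{K,\cJ}>Da_n\big\}+Cp^{dq}\,\E\big(M_n(h_n)/(Da_n)\big)^q.
\]
Multiply by $2^{-p}$, sum over $p$ and $n$, and use (\ref{geom}).
\end{proof}

Put $\Delta_m=h\ind{m/2<T\le m}$, so that $h_n=\sum_{m\le n}\Delta_m$. The numbers $\theta_m=\sum_Jm^{\#J}\p(T_J>m/2)$ are summable.

\begin{lemma}\label{layer}
For every $q\ge1$, $\|S_m\Delta_m\|_q\le C\theta_m^{1/q}a_m$.
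\end{lemma}

\begin{proof}
If $S_m\Delta_m\ne0$, then $T_J(\X_\ii)>m/2$ for some $J$ and $\ii\in[m]^J$. It therefore suffices to show that $\E(\|S_m\Delta_m\|^q\,|\,\X_\ii)\le Ca_m^q$. Split the sum according to the set of coordinates in which the summation index agrees with $\ii$. Each part is distributed as the sum of a section of $\Delta_m=h_m-h_{m/2}$ over a box with sides at most $m$. For $h_{m/2}$, cut this box into at most $2^d$ boxes with sides at most $m/2$. Lemmas~\ref{classical}(a) and~\ref{overshoot} give the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
By Theorem~\ref{general} and Lemma~\ref{lyap} it is enough to prove (\ref{L}). Let $\rho_{n,q}(g)=\max_jn^{1/q}\|R_1^{(j)}\|_q$, where $R_1^{(j)}$ is a row of $S_ng$. For $q\ge2$, Jensen's inequality and Lemma~\ref{classical}(a), applied within a row, give
\begin{equation}\label{Mrho}
\|M_n(g)\|_q\le L_d\,\rho_{n,q}(g).
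\end{equation}
In all three cases $B$ has some finite cotype $s\ge2$. For i.i.d.\ vectors and $q\ge s$,
\begin{equation}\label{cotype}
k^{1/q}\|Y_1\|_q\le C\Big\|\sum_{i\le k}\eps_iY_i\Big\|_q\le C\Big\|\sum_{i\le k}Y_i\Big\|_q.
\end{equation}
In particular $\rho_{n,q}(g)\le C\|S_ng\|_q$. We shall also use the bounds $a_m/a_n\le(m/n)^{d/2}$ for $m\le n$ and $a_m/a_n\le C(m/n)^{d/2+\eta}$ for $m\ge n$, with any fixed $\eta>0$. Finally, by Young's convolution inequality,
\begin{equation}\label{young}
\sum_n\Big(\sum_m\min(m/n,n/m)^\kappa\,\theta_m^{1/q}\Big)^q<\infty\quad\text{for }\kappa>0.
\end{equation}

\paragraph{Step 1: the canonical part.} Suppose that $B$ has type $r>2-2/d$. Choose $q\ge s$ with $\kappa=d/2-(d-1)/r-1/q>0$, and let $\pi=\prod_j(\mathrm{Id}-\E_j)$ be the Hoeffding projection. Centered i.i.d.\ vectors satisfy $\|\sum_{i\le k}Y_i\|_q\le Ck^{1/r}\|Y_1\|_q$. Apply this to blocks of length $m\le n$, in each of the $d-1$ summation variables of a row. This gives
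\[
\rho_{n,q}(\pi\Delta_m)\le C(n/m)^{1/q+(d-1)/r}\rho_{m,q}(\pi\Delta_m).
\]
By Jensen's inequality $\|S_m\pi\Delta_m\|_q\le2^d\|S_m\Delta_m\|_q$. So (\ref{Mrho}), (\ref{cotype}) and Lemma~\ref{layer} yield
\[
\|M_n(\pi h_n)\|_q/a_n\le C\sum_{m\le n}(m/n)^\kappa\theta_m^{1/q}.
\]
By (\ref{young}), the kernels $\pi h_n$ satisfy (\ref{L}). In case (C), $\pi h_n=h_n$ and we are done.

\paragraph{Step 2: case (A).} Let $I\ne\emptyset$ and regard $\E_I\Delta_m$ as a kernel in $d$ variables. For $m\ge n$, apply (\ref{cotype}) to blocks of length $n$ in each variable outside $I$. We get
\[
\|S_n\E_I\Delta_m\|_s\le C(n/m)^{\#I+(d-\#I)/s}\|S_m\E_I\Delta_m\|_s\le C(n/m)^{1+(d-1)/s}\theta_m^{1/s}a_m.
\]
The assumption on $s$ means that $1+(d-1)/s>d/2$. Taking $n=1$, we see that $\sum_m\E_I\Delta_m$ converges absolutely in $L_s(\Sigma^d;B)$. Its sum is zero, since $\varphi(\E_Ih_m)\to\E_I\varphi(h)=0$ in $L_1$ for every $\varphi\in B^*$. Hence $\E_Ih_n=-\sum_{m>n}\E_I\Delta_m$, and (\ref{Mrho})--(\ref{young}) show that the kernels $\E_Ih_n$ satisfy (\ref{L}) with exponent $s\le q$. Now (\ref{L}) follows from (\ref{bounded}) and
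\[
M_n(h_n)\le M_n(\pi h_n)+\sum_{I\ne\emptyset}M_n(\E_Ih_n).
\]

\paragraph{Step 3: case (B).} Let $q\ge s$. For a decomposition $\alpha=(A_1,A_2,A_3,A_4)$ of $I_d$ into disjoint, possibly empty, sets put
\begin{gather*}
\langle g\rangle_\alpha=\Big(\E_{A_1}\Big[\int\E_{A_2}\big(\E_{A_3}|\E_{A_4}g|^2\big)^{s/2}d\mu\Big]^{q/s}\Big)^{1/q},\\
e(\alpha)=\#A_1/q+\#A_2/s+\#A_3/2+\#A_4.
\end{gather*}
We have the following form of the iterated Rosenthal inequality (cf.\ \cite{GLZ}), with constants depending on $d,q,s$:
\begin{equation}\label{ros}
\|S_ng\|_q\asymp\max_\alpha n^{e(\alpha)}\langle g\rangle_\alpha,\qquad\rho_{n,q}(g)\asymp\max_{\alpha:A_1\ne\emptyset}n^{e(\alpha)}\langle g\rangle_\alpha.
\end{equation}
Indeed, by (\ref{HJ2}), Lemma~\ref{classical}(a) and (\ref{cotype}), i.i.d.\ vectors in an $L_s$-space satisfy $\|\sum Y_i\|_q\asymp\|\sum Y_i\|_s+n^{1/q}\|Y_1\|_q$. Using this for one sample after another gives
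\[
\E\|S_ng\|^q\asymp\sum_{A_1}n^{\#A_1}\E_{A_1}\big(\E_{A_1^c}\|S_n^{A_1^c}g\|^s\big)^{q/s}.
\]
For Hilbert space valued summands the same relation reads $\|\sum Y_i\|_s\asymp n^{1/s}\|Y_1\|_s+n^{1/2}\|Y_1\|_2+n\|\E Y_1\|$. Iterating it under the integral in $\mu$ proves the first part of (\ref{ros}). The second part is the first one applied to a row.

Choose $q$ so that $e(\alpha)\ne d/2$ whenever $A_1\ne\emptyset$; this excludes only finitely many values. By (\ref{ros}) and Lemma~\ref{layer},
\[
n^{e(\alpha)}\langle\Delta_m\rangle_\alpha\le C(n/m)^{e(\alpha)}\theta_m^{1/q}a_m.
\]
If $e(\alpha)<d/2$, we use $\langle h_n\rangle_\alpha\le\sum_{m\le n}\langle\Delta_m\rangle_\alpha$. If $e(\alpha)>d/2$, then $A_4\ne\emptyset$ and $\sum_m\E_{A_4}\Delta_m$ converges absolutely in the mixed norm defining $\langle\cdot\rangle_\alpha$. By the H\"older and Minkowski inequalities this norm dominates $\sup_{\|\varphi\|\le1}\|\varphi(\cdot)\|_1$. So the sum is zero, as in Step 2, and $\langle h_n\rangle_\alpha\le\sum_{m>n}\langle\Delta_m\rangle_\alpha$. In both cases (\ref{young}) applies, and (\ref{L}) follows from (\ref{Mrho}) and (\ref{ros}).
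\end{proof}

\paragraph{Remark} In case (B), conditions (I) and (G) can be written with mixed integral norms of $h_n$ alone. By (\ref{ros}) with $q=s$, it suffices to replace the first and second moments in them by $s$-th moments. For (I) this is allowed by Lemma~\ref{overshoot}. For (G), Theorem~\ref{comparison}, integrated in $t$, and Corollary~\ref{crude} give $\|S_ng\|_s\le L_{d,s}(\|S_ng\|_2+\|M_n(g)\|_s)$. The modified norms are thus at most $L_{d,s}(\|h_n\|^{(n)}_{K,\cJ}+\|M_n(h_n)\|_s)$, and by (\ref{L}) the additional term does not affect the finiteness of $D(h)$.

\section{Sharpness of the geometric assumptions}\label{sharp}

\begin{prop}\label{counter}
Suppose that
\begin{itemize}
\item[(i)] $d\ge2$ and $B$ has no type greater than $2-2/d$, or
\item[(ii)] $d\ge3$ and $B=\ell_2(\ell_s)$ with $s=2+2/(d-2)$, a space of type $2$ and cotype $s$.
\end{itemize}
Then there is a symmetric canonical kernel, randomized in case (i), which satisfies (I) and (G) but has $c(h)=\infty$.
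\end{prop}

\begin{proof}
Let $(r,s)=(2-2/d,2)$ in case (i) and $r=2$ in case (ii). In both cases $B$ contains $2$-isomorphic copies of all finite-dimensional spaces $\ell_r(\ell_s)$. In case (i) this follows from the Maurey--Pisier theorem \cite{MP}: some $L_{r'}$ with $r'\le r$ is finitely representable in $B$, and it contains $L_r$, hence $\ell_r(\ell_2)$. We form tensor products by grouping the outer and the inner indices, so that norms multiply.

Choose integers $b_k\uparrow\infty$ with $\sum_k1/b_k!=\infty$. Then choose powers of two $m_1<n_1<M_1<m_2<\cdots$, each sufficiently large in terms of $b_k$ and its predecessors, and put $c_k=b_k^{-1/(2s)}(\LL m_k)^{d/2}$. An observation consists of the following independent variables: a sign $\eps$; Bernoulli variables $\xi_k,\zeta_k$ with means $1/m_k$ and $2^{-k}/n_k$; and $\iota_k,\kappa_k$ uniform on $[m_k]$ and $[M_k]$. Let
\[
u_k=\eps\xi_ke_{\kappa_k}\in\ell_s^{M_k},\quad v_k=\eps e_{\iota_k}\otimes e_{\kappa_k}\in\ell_r^{m_k}(\ell_s^{M_k}),\quad w_k=1-2^kn_k\zeta_k.
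\]
In case (i) put $g_k=c_ku_k(x_1)\otimes v_k(x_2)\otimes\dots\otimes v_k(x_d)$. In case (ii) replace the last factor by $w_k(x_d)$. \emph{Level $k$} is the sum of $g_k$ over all permutations of the arguments, embedded in $B$, and $h$ is the sum of the levels. Since $\E\|g_k\|\le2c_k/m_k$, the kernel $h$ is integrable and canonical.

Take $T(x)=\max_j\tau(x_j)$, where $\tau=\sup_k\max(1,\sqrt{m_k}\xi_k,n_k\zeta_k)$ is integrable. Truncation multiplies each factor by $\ind{\tau\le n}$, and it removes level $k$ when $n<\sqrt{m_k}$.

\emph{Condition (I).} For a truncated factor $y$ let $[y]=\max(\sup\|y\|,\|\sum_{i\le n}y(X_i)\|_2)$. In case (i),
\[
[u_k]\le\max(1,n/m_k)^{1/2},\qquad[v_k]\le\min(n,m_k)^{1/r-1/2}n^{1/2}.
\]
As $(d-1)(1/r-1/2)=1/2$, this gives $[u_k][v_k]^{d-1}\le n^{d/2}$.

In case (ii), $[u_k]\le1$ and $[v_k]\le\sqrt n$ for $n\le m_k$. For $n\ge m_k$, Rosenthal's inequality bounds both $[u_k]$ and $m_k^{-1/2}[v_k]$ by
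\[
L_d\big((n/m_k)^{1/s}+M_k^{1/s-1/2}(n/m_k)^{1/2}\big).
\]
As $(d-1)(1/2-1/s)=1/2$, we get $[u_k][v_k]^{d-2}\le L_dn^{(d-1)/2}\min(n,n_k)^{-1/2}$ for all $n$. For $n<n_k$ the truncated $w_k$ lies in $[0,1]$, so $[w_k]\le n$. For $n\ge n_k$ it is centered and $[w_k]\le2^k\sqrt{nn_k}$.

Thus in both cases
\[
\|S_n^Ih_n(x_{I^c})\|_2\le L_dn^{d/2}\Big(\sum_{k:\sqrt{m_k}\le n}c_k+\sum_{k:n_k\le n}2^kc_k\Big).
\]
If the parameters grow fast enough, the first sum is $o((\LL n)^{d/2})$ and the second is at most $(\LL n)^{1/2}$. This proves (I), and even $\|S_nh_n\|_2=o(a_n)$.

\emph{Condition (G).} Let $K\ne I_d$ and consider one product of level $k$. Suppose first that some factor $u_k$ or $v_k$ has its variable outside $K$. The norm on this level is at most $\sqrt{m_k}$ times the Euclidean one. For $y=u_k,v_k$, the operator $f\mapsto\E fy$ from $L_2(\mathbf P)$ to Euclidean space has norm at most $M_k^{-1/2}$. Hence the product contributes at most
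\[
L_dc_k(2^km_kn_k/M_k)^{1/2}n^{d/2}\le2^{-k}n^{d/2}
\]
to $\|h_n\|^{(n)}_{K,\cJ}$. Otherwise $K^c$ consists of the variable of $w_k$ alone, and $\deg\cJ=1$. We may then replace $[w_k]$ by $\sqrt n\|w_k\|_2$ in the bounds above, which gains a factor $n^{-1/2}$ when $n<n_k$. All such products together contribute at most $Cn^{d/2}(\LL n)^{1/2}$. So (\ref{pointwise}) holds.

\emph{Failure of the LIL.} Let $n=m_k$. Consider the event that, among the first $n$ observations of the $d$ samples,
\begin{itemize}
\item none has $\zeta_k=1$, and none has $\xi_l=1$ with $l>k$;
\item all $dn$ values of $\kappa_k$ are distinct, and $\iota_k$ takes at least $n/2$ values in each sample;
\item exactly $b_k$ observations of the first sample have $\xi_k=1$.
\end{itemize}
For fast growing parameters it has probability at least $1/(4b_k!)$. On it the higher levels vanish, and the sums of the $d!$ products of level $k$ have disjoint supports. Level $k$ thus contributes to $S_nh$ a vector of norm at least
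\[
L_d^{-1}c_kb_k^{1/s}n^{d/2}=L_d^{-1}b_k^{1/(2s)}a_n.
\]
The contribution of the lower levels is independent of this event. Its $L_2$ norm is at most $L_da_n$, since the bounds above hold for these levels without truncation. For every $\lambda$ and all large $k$ we conclude that $\p(\|S_{m_k}h\|>\lambda a_{m_k})\ge1/(8b_k!)$. Hence $c(h)=\infty$.
\end{proof}

\paragraph{Remark} For $d\ge2$ and $s>2$, the moment condition of \cite{AL2} is not necessary in $\ell_s$. Choose $\beta$ and $\eta>0$ with $1/2<\beta<(1-\eta)(d/2-(d-1)/s)$. In the construction of case (i) take $v_k=\eps e_{\kappa_k}\in\ell_s^{M_k}$, $c_k=m_k^\beta$ and $\tau=\sup_k\max(1,m_k^{1-\eta}\xi_k)$, and place the levels on disjoint coordinates. For $n\ge m_k^{1-\eta}$,
\[
[u_k]\le n^{1/2}m_k^{-(1-\eta)/2},\qquad[v_k]\le Cn^{1/2}m_k^{-(1-\eta)(1/2-1/s)}.
\]
So $\|S_n^Ih_n(x_{I^c})\|_2\le Cn^{d/2}$ for all $I$, and $c(h)<\infty$ by Corollary~\ref{crude} and Theorem~\ref{explicit}. But $\E\|h\|^{1/\beta}\ge\E\sup_km_k\xi_k=\infty$, although $1/\beta<2$.

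\section{The undecoupled case}

\begin{theorem}\label{main}
Let $B$ be a separable Banach space and let $h\colon\Sigma^d\to B$ be measurable and symmetric.
\begin{enumerate}
\item The LIL
\[
\ell(h)=\limsup_{k\to\infty}\frac{\|U_kh\|}{(k\log\log k)^{d/2}}<\infty\quad\text{a.s.}
\]
holds if and only if some truncation satisfies (I) and (G$^*$) for some $D$. In that case $h$ is canonical, and $\ell(h)\asymp_dD^*(h)\ge D(h)$ for every truncation satisfying (I).
\item Let $d\ge2$ and assume (A), (B) or (C). Then the LIL holds if and only if $h$ is canonical and some truncation satisfies (I) and (G) for some $D$. In that case $\ell(h)\asymp_dD(h)$.
\item The equivalence in part 2 holds for all randomized $B$-valued kernels of order $d\ge2$ if and only if $B$ has type greater than $2-2/d$. It holds for all kernels of order $2$ if and only if $B$ has nontrivial type. It holds for all kernels of order $d\ge2$ in $L_s[0,1]$, $1\le s<\infty$, if and only if $s>2-2/d$.
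\item Let $Q_l$ be the quotient maps of $B$ by increasing finite-dimensional subspaces with dense union. The sequence $(U_kh/a_k)$ is a.s.\ relatively compact if and only if the conditions of part 1 hold and $D^*(Q_lh)\to0$. Under the assumptions of part 2, this is equivalent to the conditions of part 2 together with $D(Q_lh)\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $h$ satisfies the LIL, so does $\varphi(h)$ for every $\varphi\in B^*$. A real symmetric kernel satisfying the LIL is integrable and canonical \cite{GZ,AL1}, so $h$ is canonical. The rest of parts 1 and 2 follows from Lemma~\ref{series} and Theorems~\ref{general} and~\ref{explicit}.

Part 3 follows from part 2 and Proposition~\ref{counter}(i). For the last assertion, recall that for $s\le2$ the space $L_s[0,1]$ has cotype 2, type $s$ and no larger type.

A bounded sequence $(y_k)$ in $B$ is relatively compact exactly when $\lim_l\limsup_k\|Q_ly_k\|=0$. So the compact LIL means that $\ell(h)<\infty$ and $\ell(Q_lh)\to0$. Conditions (I) and (\ref{L}) pass from $h$ to $Q_lh$ with the same truncation. Hence $\ell(Q_lh)\asymp_dD^*(Q_lh)$, and under the assumptions of part 2, Lemma~\ref{lyap} gives $\ell(Q_lh)\asymp_dD(Q_lh)$. This proves part 4.
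\end{proof}

For $d\ge3$ and kernels that are not randomized, both exponents in (A) are optimal by Proposition~\ref{counter}. Case (B) shows, however, that type and cotype alone do not decide whether (G$^*$) can be replaced by (G). We do not know a geometric description of all the spaces in which it can.

\end{document}
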